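\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}
\def\R{{\mathbb R}}

\begin{document}
\title{A short proof of the consistency of the Kozachenko-Leonenko entropy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random vector in $\R^d$ whose density $f$ has finite differential entropy $H(f)$, and let $H_n$ be the Kozachenko-Leonenko estimate of $H(f)$.
Devroye and Gy\"orfi showed that $\EXP\{|H_n-H(f)|\}\to 0$ exactly when $\EXP\{\ln(\|X\|+1)\}<\infty$, and that $H_n\to H(f)$ almost surely when $X$ is bounded.
We give a short proof of their characterization, in which two volume estimates replace the maximal inequalities and exchangeability replaces the variance bound.
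With the help of the bounded difference inequality, we also show that the same moment condition is necessary and sufficient for almost sure convergence.
\end{abstract}

{\sc Index terms}: differential entropy, nearest neighbor distances, uniform integrability, strong consistency

\section{Introduction}

Let $X$ be a random vector in $\R^d$ with density $f$. Its differential entropy is
\[
H(f)=-\int f(x)\ln f(x)\,dx=-\EXP\{\ln f(X)\},
\]
and we call $H(f)$ finite if $\EXP\{|\ln f(X)|\}<\infty$.
This note is about estimating $H(f)$ from independent copies $X_1,\dots,X_n$ of $X$, $n\ge 2$.
For a survey of the classical methods, see Beirlant et al.\ \cite{BeDuGyvdM97}.

The estimate of Kozachenko and Leonenko \cite{KoLe87} is built from the Euclidean nearest neighbor distances
\[
R_{n,i}=\min_{j\le n,\,j\ne i}\|X_i-X_j\|.
\]
Write $v_d$ for the volume of the unit ball and $C_E=-\int_0^\infty e^{-t}\ln t\,dt$ for Euler's constant. The estimate is
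\begin{equation}
\label{NN}
H_n=\frac1n\sum_{i=1}^n L_{n,i}+C_E,
\qquad\text{where}\quad
L_{n,i}=\ln\big((n-1)v_dR_{n,i}^d\big).
\end{equation}

Sufficient conditions for its consistency were given by Kozachenko and Leonenko \cite{KoLe87}, Penrose and Yukich \cite{PeYu13}, Biau and Devroye \cite{BiDe15}, and Bulinski and Dimitrov \cite{BuDi19}.
Rates of convergence under smoothness assumptions can be found in Delattre and Fournier \cite{DeFo17} and Berrett, Samworth and Yuan \cite{BeSaYu19}.

Devroye and Gy\"orfi \cite{DeGy21} found the exact condition: when $H(f)$ is finite, $H_n$ is consistent in $L_1$ if and only if $X$ has a finite logarithmic moment.
They also obtained strong consistency for bounded $X$.
Their proof, which is the only one we know of, splits $H_n$ into two sums.
One involves the probability contents of the nearest neighbor balls. It is handled by a variance bound from \cite{BiDe15} and, for strong consistency, by a fourth moment Efron-Stein inequality and a covering of $\R^d$ by cones.
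The other involves the averages of $f$ over these balls. It is handled by maximal functions, the weak type and $L\log L$ maximal inequalities and, for strong consistency, Breiman's ergodic theorem.

We do not split $H_n$. We show that the terms $L_{n,i}$ are uniformly integrable, and that any fixed number of them are asymptotically independent.
This plan is well known. It underlies the general laws of large numbers of Penrose and Yukich \cite{PeYu03}, and it is followed in \cite{PeYu11,PeYu13,BuDi19}.
The exponential limit law that it uses is classical (Bickel and Breiman \cite{BiBr83}; Kozachenko and Leonenko \cite{KoLe87}).
The difficulty is to get uniform integrability without extra assumptions.
Bulinski and Dimitrov \cite{BuDi19} assume that certain maximal functions have finite moments.
The closest argument to ours is that of Penrose and Yukich \cite{PeYu11}, who control small distances when $f$ is bounded, and large distances when $X$ has a moment of positive order.

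Maximal functions arise when one fixes $X_1=x$ and bounds the tails of $R_{n,1}$ for each $x$ separately.
Our main observation is that both tails are easy to bound if $X_1$ is not fixed.
If $R_{n,1}$ is small, then $X_1$ falls in a set of small volume determined by the other points.
If $R_{n,1}$ is large, then $X_1$ is isolated, and a ball has room for only a few isolated points.
(The second remark is the usual packing argument for nearest neighbor distances, see Chapter 2 of \cite{BiDe15}.)
The resulting inequality also yields strong consistency, with no need for $X$ to be bounded.
Section 2 states the results and Section 3 proves them.

\section{Consistency results}

Put $u^+=\max(u,0)$ and $\ln^+u=(\ln u)^+$.
The first statement is the characterization of Devroye and Gy\"orfi, Theorem 2 of \cite{DeGy21}, including the dichotomy stated after it.

\begin{theorem}
\label{mean}
Let $f$ be a density with finite $H(f)$. If
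\begin{equation}
\label{llog}
\EXP\{\ln^+\|X\|\}<\infty,
\end{equation}
then $\EXP\{|H_n-H(f)|\}\to0$. If (\ref{llog}) fails, then $\EXP\{H_n\}=+\infty$ for every $n\ge2$.
Thus (\ref{llog}) is necessary and sufficient for consistency in $L_1$.
\end{theorem}

Apart from basic facts on integration and weak convergence, the proof uses only the Lebesgue differentiation theorem and the law of large numbers.

The same condition governs strong consistency:

\begin{theorem}
\label{strong}
Let $f$ be a density with finite $H(f)$. If (\ref{llog}) holds, then $H_n\to H(f)$ a.s.
If (\ref{llog}) fails, then with probability one the sequence $H_n$ has no finite limit.
\end{theorem}

Theorem 1 of \cite{DeGy21} asserts strong consistency when $f$ has bounded support and $\int f\ln(f+1)<\infty$.
This is a special case: (\ref{llog}) is then trivial, and $H(f)$ is finite because $-f\ln f\le 1/e$ on the support.
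To our knowledge, Theorem \ref{strong} is new in the generality stated.
The paper \cite{DeGy21} also contains an example in which $H_n\to\infty$ in probability; we do not revisit it.

\section{Proofs}

Let $\mu$ be the distribution of $X$, and $B(x,r)$ the closed ball with center $x$ and radius $r$.
For $s\in\R$, let $\rho_n(s)$ be the radius of a ball of volume $e^s/(n-1)$. Then
\[
L_{n,i}>s\quad\text{if and only if}\quad R_{n,i}>\rho_n(s).
\]
We need one geometric fact. If $m$ points of $B(x,r)$ are at distance more than $\rho$ from each other, then
\begin{equation}
\label{pack}
m\le(1+2r/\rho)^d,
\end{equation}
because the balls of radius $\rho/2$ around them are disjoint and lie in $B(x,r+\rho/2)$.

The next two lemmas hold for every density $f$.

\begin{lemma}
\label{tails}
For all $n\ge2$ and $s\ge0$,
\begin{align}
\label{small}
\PROB\{L_{n,1}<-s,\ f(X_1)\le e^{s/2}\}&\le e^{-s/2},\\
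\label{large}
\PROB\{L_{n,1}>s,\ \|X_1\|^d\le e^{s/2},\ \|X_2\|^d\le e^{s/2}\}&\le 4^dv_d\,e^{-s/2}.
\end{align}
\end{lemma}

\begin{proof}
Condition on $X_2,\dots,X_n$. If $L_{n,1}<-s$, then $X_1$ lies in $\bigcup_{j=2}^nB(X_j,\rho_n(-s))$, a set of volume at most $e^{-s}$.
The part of this set where $f\le e^{s/2}$ has $\mu$-measure at most $e^{-s/2}$. This proves (\ref{small}).

For (\ref{large}), put $r=e^{s/(2d)}$ and $\rho=\rho_n(s)$.
On the event in question, $\rho<R_{n,1}\le\|X_1-X_2\|\le2r$, so we may assume that $\rho\le 2r$.
The points $X_i$ with $L_{n,i}>s$ are more than $\rho$ apart. By (\ref{pack}),
\[
\sum_{i=1}^n\IND_{\{L_{n,i}>s,\ \|X_i\|\le r\}}\le(4r/\rho)^d=(n-1)4^dv_d\,e^{-s/2}.
\]
The $n$ terms have the same expectation, and (\ref{large}) follows.
\end{proof}

\begin{lemma}
\label{limit}
Let $E_1,E_2,\dots$ be i.i.d.\ standard exponential random variables, independent of the data, and put $L_i=\ln E_i-\ln f(X_i)$.
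For each fixed $k$, the vector $(L_{n,1},\dots,L_{n,k})$ converges in distribution to $(L_1,\dots,L_k)$.
\end{lemma}

\begin{proof}
By the Lebesgue differentiation theorem, $\mu(B(x,h))/(v_dh^d)\to f(x)$ as $h\downarrow0$, for almost all $x$.
Let $x_1,\dots,x_k$ be distinct points with this property, and let $s_1,\dots,s_k\in\R$.
The balls $B_{n,i}=B(x_i,\rho_n(s_i))$ are disjoint for large $n$, and $(n-1)\mu(B_{n,i})\to e^{s_i}f(x_i)$. Hence, for large $n$,
\begin{align*}
&\PROB\{L_{n,1}>s_1,\dots,L_{n,k}>s_k\mid X_1=x_1,\dots,X_k=x_k\}\\
&\qquad=\Big(1-\sum_{i=1}^k\mu(B_{n,i})\Big)^{n-k}
\to\prod_{i=1}^k\exp\big(-e^{s_i}f(x_i)\big).
\end{align*}
The limit is the corresponding conditional probability for $(L_1,\dots,L_k)$.
Integrate over $x_1,\dots,x_k$, using bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
{\sc Suppose that (\ref{llog}) holds.} The i.i.d.\ random variables
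\[
W_i=2\ln^+f(X_i)+2d\ln^+\|X_i\|
\]
are then integrable. With $c=1+4^dv_d$, Lemma \ref{tails} gives
\begin{equation}
\label{key}
\PROB\{|L_{n,1}|>s\ge\max(W_1,W_2)\}\le ce^{-s/2},\qquad s\ge0.
\end{equation}
Therefore $\PROB\{|L_{n,1}|>s\}\le2\PROB\{W_1>s\}+ce^{-s/2}$.
This bound is integrable over $s\ge0$ and does not depend on $n$.
Since $L_{n,1},\dots,L_{n,n}$ are exchangeable, the whole family $\{L_{n,i}\}$ is uniformly integrable.

The $L_i$ of Lemma \ref{limit} are i.i.d.\ and integrable, with mean $\theta=H(f)-C_E$.
Fix $k$. The average of $n\ge k$ numbers equals the mean of their averages over all index sets of size $k$.
So, by the triangle inequality and exchangeability,
\[
\EXP\{|H_n-H(f)|\}
=\EXP\Big\{\Big|\frac1n\sum_{i=1}^nL_{n,i}-\theta\Big|\Big\}
\le\EXP\Big\{\Big|\frac1k\sum_{i=1}^kL_{n,i}-\theta\Big|\Big\}.
\]
Lemma \ref{limit} and uniform integrability now give
\[
\limsup_{n\to\infty}\EXP\{|H_n-H(f)|\}\le\EXP\Big\{\Big|\frac1k\sum_{i=1}^kL_i-\theta\Big|\Big\}.
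\]
The right hand side tends to $0$ as $k\to\infty$, by the law of large numbers in $L_1$.

\medskip
{\sc Suppose that (\ref{llog}) fails.} By (\ref{small}),
\[
\PROB\{L_{n,1}<-s\}\le\PROB\{2\ln^+f(X_1)>s\}+e^{-s/2},\qquad s\ge 0,
\]
so the negative part of $L_{n,1}$ is integrable, and $\EXP\{H_n\}=\EXP\{L_{n,1}\}+C_E$ exists in $(-\infty,\infty]$.
As in \cite{DeGy21}, one distant point makes this expectation infinite.
Indeed, with $M=\max_{2\le j\le n}\|X_j\|$ we have $\|X_1\|\le R_{n,1}+M$, and so
\[
\ln^+R_{n,1}\ge\ln^+\|X_1\|-\ln^+M-\ln2.
\]
Integrating over $X_1$, with $X_2,\dots,X_n$ fixed, we get $\EXP\{\ln^+R_{n,1}\mid X_2,\dots,X_n\}=\infty$.
Hence $\EXP\{L_{n,1}^+\}=\infty$ and $\EXP\{H_n\}=\infty$.
\end{proof}

For Theorem \ref{strong} we need one more tool, the bounded difference inequality.
Its use for counting isolated points is standard in the study of geometric graphs, see Chapter 3 of Penrose \cite{Pen03}.

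\begin{lemma}
\label{McD}
(McDiarmid \cite{McD89})
Let $G$ be a measurable real function of $n$ independent random variables, and suppose that changing any one argument changes $G$ by at most $b$.
Then, for every $\epsilon>0$,
\[
\PROB\{|G-\EXP\{G\}|\ge\epsilon\}\le2\exp\big(-2\epsilon^2/(nb^2)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{strong}]
{\sc Suppose that (\ref{llog}) holds.} Truncate the terms of (\ref{NN}) at the level $a_n=4\ln n$:
\[
G_n=\frac1n\sum_{i=1}^n\max\big(-a_n,\min(L_{n,i},a_n)\big)+C_E.
\]
We show that the truncation is negligible, and then that $G_n$ is concentrated.

Let $i'=i+1$ for $i<n$, and $n'=1$. The error in the $i$-th term is
\begin{align*}
(|L_{n,i}|-a_n)^+
&=\int_{a_n}^\infty\IND_{\{|L_{n,i}|>s\}}\,ds\\
&\le(W_i-a_n)^++(W_{i'}-a_n)^++\int_{a_n}^\infty\IND_{\{|L_{n,i}|>s\ge\max(W_i,W_{i'})\}}\,ds.
\end{align*}
By (\ref{key}) and symmetry, the last integral has expectation at most $2ce^{-a_n/2}=2c/n^2$. Averaging over $i$ gives
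\[
|H_n-G_n|\le\frac2n\sum_{i=1}^n(W_i-a_n)^++Z_n,
\]
where $Z_n\ge0$ and $\sum_n\EXP\{Z_n\}<\infty$. Thus $Z_n\to0$ a.s.\ and in $L_1$.
For each fixed integer $a$, the strong law of large numbers shows that the upper limit of the first term is a.s.\ at most $2\EXP\{(W_1-a)^+\}$.
Letting $a\to\infty$, we see that this term tends to $0$ a.s.; its expectation tends to $0$ as well. Therefore
\begin{equation}
\label{trunc}
H_n-G_n\to0\quad\text{a.s.\ and in }L_1,
\end{equation}
and Theorem \ref{mean} implies that $\EXP\{G_n\}\to H(f)$.

Next, let $N_n(\rho)$ be the number of indices $i\le n$ with $R_{n,i}>\rho$. Then
\[
G_n=\frac1n\int_{-a_n}^{a_n}N_n(\rho_n(s))\,ds-a_n+C_E.
\]
Fix $j$ and $\rho$, and let $I$ be the set of indices $i\ne j$ such that $\|X_i-X_l\|>\rho$ for all $l\le n$ other than $i$ and $j$.
This set does not depend on $X_j$.
The points $X_i$, $i\in I$, are more than $\rho$ apart, so by (\ref{pack}) at most $3^d$ of them lie in $B(X_j,\rho)$. Hence, wherever $X_j$ is placed,
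\[
|I|-3^d\le N_n(\rho)\le|I|+1.
\]
It follows that moving one point changes $G_n$ by at most $2a_n(3^d+1)/n$. By Lemma \ref{McD},
\[
\PROB\{|G_n-\EXP\{G_n\}|\ge\epsilon\}\le2\exp\Big(-\frac{\epsilon^2n}{32(3^d+1)^2\ln^2n}\Big).
\]
This is summable in $n$, so $G_n\to H(f)$ a.s.\ by the Borel-Cantelli lemma. By (\ref{trunc}), $H_n\to H(f)$ a.s.

\medskip
{\sc Suppose that (\ref{llog}) fails.} Then $\sum_n\PROB\{\|X_n\|>4^n\}=\infty$, and by the second Borel-Cantelli lemma the sequence $3^{-n}\|X_n\|$ is a.s.\ unbounded.
So there are a.s.\ infinitely many $n\ge3$ such that
\[
\|X_n\|\ge3^{n-i}\|X_i\|\quad\text{for all }i<n.
\]
For such $n$, the points $X_1,\dots,X_{n-1}$ lie in $B(0,\|X_n\|/3)$.
They are at distance at most $2\|X_n\|/3$ from each other, and at least $2\|X_n\|/3$ from $X_n$.
Hence $R_{n,i}=R_{n-1,i}$ and $L_{n,i}\ge L_{n-1,i}$ for $i<n$, while $R_{n,n}\ge 2\cdot3^{n-2}\|X_1\|$.
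Since $X_1\ne0$ a.s., along these $n$ we have
\[
nH_n-(n-1)H_{n-1}\ge L_{n,n}+C_E\ge nd\ln3-O(1).
\]
If $H_n$ had a finite limit, the left hand side would be $o(n)$.
\end{proof}

\end{document}
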